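\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio=1:1,height=597pt,width=455pt,tmargin=117pt]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fp}{\overline{\mathbb{F}}_{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\title[Supersingular representations from four weights]{Supersingular representations of $\mathrm{GL}_{2}(F)$ from four weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
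\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field with residue field $\mathbb{F}_{p^{f}}$, where $p>2$ and $f>1$. We give a short proof of Sheth's theorem that $\GL_{2}(F)$ has infinitely many irreducible admissible supersingular representations with a common $\GL_{2}(\mathcal{O})$-socle, and that they occur as quotients of a prescribed generic universal supersingular module. The proof uses one cycle of four weights for every $f$, and it includes the case $p=3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $F$ be a non-archimedean local field whose residue field has $q=p^{f}$ elements. The supersingular representations of $\GL_{2}(F)$ over $\Fp$ were singled out by Barthel and Livn\'e \cite{bl94}, and classified for $F=\mathbb{Q}_{p}$ by Breuil \cite{bre03}. For general $F$, Pa\v{s}k\=unas \cite{pas04} produced examples by extending to $\GL_{2}(F)$ the action of a maximal compact subgroup $K$ on an injective representation. This method gave infinite families in the work of Breuil and Pa\v{s}k\=unas \cite{bp12}, for $F$ unramified over $\mathbb{Q}_{p}$ with $f>1$, and in the work of Schein \cite{sch23}, for certain ramified $F$ with $f=2$.

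Sheth \cite[Theorem 3.2 and Corollary 3.3]{she22} proved that, whenever $p>3$ and $f>1$, there are infinitely many irreducible admissible supersingular representations with the same $K$-socle and trivial action of a uniformizer, and that they can be taken to be quotients of the universal supersingular module of any weight with parameters $1\leq r_{j}\leq p-3$. His proof builds a multiplicity-free direct sum of non-split extensions of weights, arranged in a cycle of length $f$ or $2f$ according to the parity of $f$. It rests on the socle filtration of principal series, on the classification of extensions between weights, and on a recursion for $f$-tuples of polynomials and their determinant twists. The same cycles are used in \cite{gls23}.

We reprove both statements, for all $p>2$ and for a larger set of weights (Theorem \ref{main} and Corollary \ref{cor}). Two observations shorten the argument. First, inside an injective envelope it is enough that each weight of the cycle be a Jordan--H\"older factor of the principal series attached to the preceding one. Its position in that principal series does not matter, so no extensions or filtrations have to be determined. Second, with this freedom there is a cycle of length four for every $f$. Two steps lead from the highest weight $(a,b)$ to $(b-1,a+1)$ modulo $q-1$, and this operation is an involution (Theorem \ref{cycle}). We prove the one fact about constituents that we need, as well as the gluing theorem. Supersingularity is read off from the formula for the Hecke operator, without the classification of the other irreducible representations.

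The overall plan, in which one travels around a cycle of weights and records a scalar, is that of \cite{bp12}, \cite{sch23} and \cite{she22}; see also \cite{dl21} for such scalars and \cite{egh13} for weight cycling. Lemma \ref{factor} is a special case of the known structure of principal series (\cite{bs00}, \cite[\S 2]{bp12}), and Theorem \ref{glue} is a form of the gluing theorem of \cite{pas04} and \cite[Theorem 9.8]{bp12}. For $f=2$ our cycle is that of \cite[Example 1.8]{she22}, with the two embeddings of the residue field interchanged, and it goes back to \cite{bp12}. What we add is that this cycle persists for all $f$, and that it can be used without knowing the modules that link its weights.

\medskip
\noindent\textbf{Notation and convention}: Throughout, $p>2$ and $f>1$, and representations are smooth with coefficients in $\Fp$. We write $\mathcal{O}$ for the integers of $F$, choose a uniformizer $\varpi$, and regard the residue field $\mathbb{F}_{q}$ as a subfield of $\Fp$. Put $G=\GL_{2}(F)$, $K=\GL_{2}(\mathcal{O})$ and $\Gamma=\GL_{2}(\mathbb{F}_{q})$, and write $Z$ for the center of $G$. The upper triangular subgroup $B\subseteq\Gamma$ and its unipotent radical have preimages $I$ and $I(1)$ in $K$. Then $I=H\ltimes I(1)$, where $H$ is the group of diagonal matrices whose entries are Teichm\"uller lifts $[\lambda]$, $\lambda\in\mathbb{F}_{q}^{\times}$. The element $\Pi=\mat{0}{1}{\varpi}{0}$ has square $\varpi$, normalizes $I$ and $I(1)$, and swaps the diagonal entries of $H$. Let $N=\langle I,\Pi\rangle$. Representations of $\Gamma$ and $B$ are inflated to $K$ and $I$ without comment.

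For integers $a,b$, let $\chi_{a,b}$ be the character $\mat{x}{*}{0}{y}\mapsto x^{a}y^{b}$ of $B$, and put $\chi_{a,b}^{s}=\chi_{b,a}$. For a representation $V$ of $I$ we have $V^{I(1)}=\bigoplus_{\chi}V^{\chi}$, where $V^{\chi}$ is the $\chi$-eigenspace of $I$. We abbreviate $\Ind_{B}^{\Gamma}\chi=\Ind_{I}^{K}\chi$ to $\Ind\,\chi$, and write $[M:\tau]$ for a Jordan--H\"older multiplicity. The principal series in characteristic zero induced from the lifts of $\chi$ and $\chi^{s}$ have equal characters \cite[\S 5.2]{fh91}. Hence $\Ind\,\chi$ and $\Ind\,\chi^{s}$ have equal Brauer characters, that is,
\[
[\Ind\,\chi:\tau]=[\Ind\,\chi^{s}:\tau]\quad\text{for all irreducible }\tau.\tag{$*$}
\]

For $a\geq b$, let $L(a,b)$ be the irreducible algebraic representation of $\GL_{2}$ over $\Fp$ of highest weight $(a,b)$. Suppose that $a-b=\sum_{j=0}^{f-1}r_{j}p^{j}$ with $0\leq r_{j}\leq p-1$. Steinberg's tensor product theorem \cite[II.3.17]{jan03} gives
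\[
L(a,b)\cong\mathrm{det}^{b}\otimes\bigotimes_{j=0}^{f-1}\bigl(\mathrm{Sym}^{r_{j}}\Fp^{2}\bigr)^{(j)},
\]
where $(j)$ denotes the $j$-th Frobenius twist. The restriction $\sigma$ of this representation to $\Gamma$ is irreducible and is called a \emph{weight}, with \emph{parameters} $r_{0},\ldots,r_{f-1}$. It is unchanged when $q-1$ is added to both $a$ and $b$. The space $\sigma^{I(1)}$ is a line, on which $I$ acts by $\chi(\sigma):=\chi_{a,b}$. Every irreducible representation of $K$ is a weight. For these facts see \cite[\S 1]{bl94}.

\section{Cycles of weights}

\begin{definition}
For weights $\sigma$ and $\tau$, we write $\sigma\to\tau$ if $\tau$ is a Jordan--H\"older factor of $\Ind\,\chi(\sigma)^{s}$ and $\chi(\tau)\neq\chi(\sigma)^{s}$.
\end{definition}

All the arrows we need come from the following lemma.

\begin{lemma}\label{factor}
Suppose that $n=a-b$ satisfies $p\leq n\leq q-1$, and that its last digit $n_{0}$ in base $p$ is at most $p-2$. Put $d=n_{0}+1$. Then $\sigma\to L(a-d,b+d)$ for every weight $\sigma$ with $\chi(\sigma)\in\{\chi_{a,b},\chi_{b,a}\}$.
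\end{lemma}

\begin{proof}
Let $V$ be the space of binary forms of degree $n$, with the algebraic action $(gP)(X,Y)=\det(g)^{b}P((X,Y)g)$ of $\GL_{2}$. The diagonal torus acts on $V$ through the characters $(a-i,b+i)$, $0\leq i\leq n$, each occurring once. In particular $L(a,b)$ is a constituent of $V$. By the tensor product formula, it accounts for those $i$ whose digits in base $p$ are at most the corresponding digits of $n$. These include $0,\ldots,d-1$, but not $d$, because $n_{0}<d<p$. So $(a-d,b+d)$ is the highest of the remaining characters, and $L(a-d,b+d)$ is a constituent of $V$. It is a weight, since $0\leq n-2d\leq q-1$.

Sending $P$ to the function $g\mapsto(gP)(0,1)$ defines a $\Gamma$-map $V\to\Ind\,\chi_{b,a}$. This map is injective, because a non-zero form of degree $n$ cannot vanish at all $q+1$ points of $\mathbb{P}^{1}(\mathbb{F}_{q})$. Thus $L(a-d,b+d)$ occurs in $\Ind\,\chi_{b,a}$, and by $(*)$ also in $\Ind\,\chi_{a,b}$. Finally, $\chi_{a-d,b+d}$ is neither $\chi_{a,b}$ nor $\chi_{b,a}$, as $0<d<n\leq q-1$.
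\end{proof}

\begin{definition}\label{good}
A weight $L(a,b)$ is \emph{good} if $a-b=u+e$ with
\[
p\mid u,\qquad p\leq u\leq q-2p,\qquad 0\leq e\leq p-3.
\]
Equivalently, $r_{0}\leq p-3$ and $(r_{1},\ldots,r_{f-1})$ is neither $(0,\ldots,0)$ nor $(p-1,\ldots,p-1)$.
\end{definition}

Since $p>2$ and $f>1$, the weight $L(p,0)$ is good. So is every weight with $1\leq r_{j}\leq p-3$ for all $j$.

\begin{theorem}\label{cycle}
Every good weight $\sigma_{0}$ belongs to a cycle $\sigma_{0}\to\sigma_{1}\to\sigma_{2}\to\sigma_{3}\to\sigma_{0}$ of four pairwise non-isomorphic weights.
\end{theorem}

\begin{proof}
Write $\sigma_{0}=L(a,b)$ and $a-b=u+e$ as in Definition \ref{good}. Lemma \ref{factor} for the pair $(a,b)$ has $d=e+1$ and gives
\[
\sigma_{0}\to\sigma_{1}:=L(a-e-1,\,b+e+1).
\]
The character $\chi(\sigma_{1})^{s}$ is represented by the pair $(b+e+q,\,a-e-1)$, whose difference is $(q-u)+(e+1)$. The lemma applies to this pair with $d=e+2$ and gives
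\[
\sigma_{1}\to\sigma_{2}:=L(b+q-2,\,a+1).
\]
The weight $\sigma_{2}$ is again good, since $(b+q-2)-(a+1)=(q-p-u)+(p-3-e)$. The same two steps, starting from $\sigma_{2}$, therefore give
\[
\sigma_{2}\to\sigma_{3}:=L(b+q-p+e,\,a+p-1-e)\to L(a+q-1,\,b+q-1)=\sigma_{0}.
\]
The second coordinates of $\sigma_{0},\ldots,\sigma_{3}$ exceed $b$ by $0<e+1<u+e+1<u+p-1$. These numbers are less than $q-1$, so the four characters $\chi(\sigma_{i})$ are distinct.
\end{proof}

\section{Diagrams on injective envelopes}

Fix a cycle as in Theorem \ref{cycle}, indexed by $i\in\mathbb{Z}/4\mathbb{Z}$, and put $\chi_{i}=\chi(\sigma_{i})$. Let $\Omega_{i}$ be an injective envelope of $\sigma_{i}$ among smooth representations of $K$, so that every non-zero subrepresentation of $\Omega_{i}$ contains $\sigma_{i}$. Set
\[
\Omega=\Omega_{0}\oplus\Omega_{1}\oplus\Omega_{2}\oplus\Omega_{3},\qquad W=\Omega^{I(1)}.
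\]
The functor $\Hom_{K}(-,\Omega_{i})$ is exact, so $\dim\Hom_{K}(M,\Omega_{i})=[M:\sigma_{i}]$ for every finite-dimensional $M$. Taking $M=\Fp[K/K']$ for open subgroups $K'$ shows that $\Omega$ is admissible. Taking $M=\Ind\,\chi$, and using Frobenius reciprocity and $(*)$, gives
\begin{equation}\label{mult}
\dim\Omega_{i}^{\chi}=[\Ind\,\chi:\sigma_{i}]=\dim\Omega_{i}^{\chi^{s}}.
\end{equation}

Let $v_{i}$ span $\sigma_{i}^{I(1)}\subseteq\Omega_{i}$. Since $\sigma_{i}\to\sigma_{i+1}$, formula \eqref{mult} provides a non-zero vector $w_{i}\in\Omega_{i+1}$ on which $I$ acts by $\chi_{i}^{s}$. The $K$-representation generated by $w_{i}$ contains $\sigma_{i+1}$, so we may fix $x_{i}\in\Fp[K]$ with
\begin{equation}\label{x}
x_{i}w_{i}=v_{i+1}.
\end{equation}

To make $\Omega$ and $W$ into a diagram in the sense of \cite{pas04}, it remains to prescribe the action of $\Pi$ on $W$.

\begin{lemma}\label{invol}
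For every $t\in\Fp^{\times}$ there is a linear involution $\iota_{t}$ of $W$ such that $\iota_{t}(W^{\chi})=W^{\chi^{s}}$ for all $\chi$, and
\[
\iota_{t}v_{0}=tw_{0},\qquad\iota_{t}v_{i}=w_{i}\quad(i=1,2,3).
\]
\end{lemma}

\begin{proof}
The vectors $v_{i+1},w_{i}\in\Omega_{i+1}$ have distinct characters $\chi_{i+1}\neq\chi_{i}^{s}$. Hence the eight vectors $v_{i},w_{i}$ are linearly independent, and the formulas define an involution of their span $W'$ that exchanges the $\chi$- and $\chi^{s}$-eigenspaces. Let $W''$ be an $H$-stable complement of $W'$ in $W$. The $\chi$- and $\chi^{s}$-eigenspaces have equal dimensions in $W$, by \eqref{mult}, and in $W'$, hence also in $W''$. On $W''$, exchange them by mutually inverse isomorphisms when $\chi\neq\chi^{s}$, and take the identity when $\chi=\chi^{s}$.
\end{proof}

\section{Supersingular representations}

The group $G$ acts on the barycentric subdivision of its Bruhat--Tits tree with an edge as fundamental domain, so it is the amalgam $KZ*_{IZ}N$ \cite[I.4.1, Theorem 6, and II.1]{ser03}. This allows us to pass from an involution of $W$ to an action of $G$.

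\begin{theorem}\label{glue}
Let $\iota$ be a linear involution of $W$ with $\iota(W^{\chi})=W^{\chi^{s}}$ for all $\chi$. The action of $K$ on $\Omega$ extends to a smooth action of $G$ in which $\varpi$ acts trivially and $\Pi$ acts on $W$ by $\iota$.
\end{theorem}

\begin{proof}
Let $C$ be the space of locally constant functions $\phi:I\to W$ with $\phi(hx)=h\phi(x)$ for $h\in H$, on which $I$ acts by right translation. Evaluation at $1$ identifies $C^{I(1)}$ with $W$. As $|H|$ is prime to $p$, there is an $H$-equivariant projection $\mathrm{pr}:\Omega\to W$. The $I$-map
\[
j:\Omega\longrightarrow C,\qquad j(v)(x)=\mathrm{pr}(xv),
\]
is the identity on $I(1)$-invariants. A non-zero smooth representation of the pro-$p$ group $I(1)$ has non-zero invariants, so $j$ is injective. Moreover $\Omega$ is injective over $I$, because $\Ind_{I}^{K}$ is exact and left adjoint to restriction. Thus $j(\Omega)$ has an $I$-stable complement, which has no non-zero $I(1)$-invariants and is therefore zero. We identify $\Omega$ with $C$ by $j$.

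Write $x'=\Pi x\Pi^{-1}$ for $x\in I$. The hypothesis says that $\iota h'=h\iota$ for $h\in H$. Hence
\[
(\Pi\phi)(x):=\iota\bigl(\phi(x')\bigr)
\]
defines an operator on $C$. It has square $1$, satisfies $\Pi(g\phi)=g'(\Pi\phi)$ for $g\in I$, and induces $\iota$ on $C^{I(1)}=W$. We obtain actions of $N$ and $KZ$ on $\Omega$, both trivial on $\varpi$, which agree on $IZ$. They define an action of the amalgam $G$, and this action is smooth because $K$ is open.
\end{proof}

For a weight $\sigma$, extended to $KZ$ with $\varpi$ acting trivially, let $T$ be the Hecke operator of \cite{bl94} on the compact induction $\ind_{KZ}^{G}\sigma$. The \emph{universal supersingular modules} are the representations
\[
\pi(\sigma,0,\psi)=\bigl(\ind_{KZ}^{G}\sigma/(T)\bigr)\otimes(\psi\circ\det),
\]
with $\psi$ a smooth character of $F^{\times}$, and their irreducible quotients are called \emph{supersingular}. Let $[1,v]$ be the function supported on $KZ$ with value $v\in\sigma$ at $1$. If $\dim\sigma>1$ and $v$ spans $\sigma^{I(1)}$, then by \cite[Lemma 3.1(ii)]{pas07}
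\begin{equation}\label{hecke}
T[1,v]=\sum_{\lambda\in\mathbb{F}_{q}}\mat{\varpi}{[\lambda]}{0}{1}[1,v]=\sum_{\lambda\in\mathbb{F}_{q}}\mat{[\lambda]}{1}{1}{0}\Pi\,[1,v].
\end{equation}

\begin{theorem}\label{main}
Let $F$ be a non-archimedean local field with $p>2$ and $f>1$. Then $G$ has a family $(\pi_{t})_{t\in\Fp^{\times}}$ of pairwise non-isomorphic smooth admissible irreducible supersingular representations, all with trivial action of $\varpi$ and with the same $K$-socle. More precisely, given any good weight $\sigma_{0}$, the $\pi_{t}$ can be chosen to be quotients of $\pi(\sigma_{0},0,1)$ with $K$-socle $\sigma_{0}\oplus\sigma_{1}\oplus\sigma_{2}\oplus\sigma_{3}$.
\end{theorem}

\begin{proof}
Let $G$ act on $\Omega$ by applying Theorem \ref{glue} to $\iota_{t}$, and let $\pi_{t}$ be the subrepresentation generated by $v_{0}$. It is admissible because $\Omega$ is, and $\varpi$ acts trivially on it. By \eqref{x} and Lemma \ref{invol},
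\begin{equation}\label{walk}
x_{0}\Pi v_{0}=tv_{1},\qquad x_{i}\Pi v_{i}=v_{i+1}\quad(i=1,2,3).
\end{equation}

The $K$-socle $\bigoplus_{i}\sigma_{i}$ of $\Omega$ is multiplicity-free. Hence every non-zero $G$-subrepresentation of $\Omega$ contains some $v_{i}$, and by \eqref{walk} it contains all four. So $\pi_{t}$ is irreducible, with $K$-socle $\bigoplus_{i}\sigma_{i}$.

The element $\Theta=x_{3}\Pi x_{2}\Pi x_{1}\Pi x_{0}\Pi$ of $\Fp[G]$ does not depend on $t$, and $\Theta v_{0}=tv_{0}$ in $\pi_{t}$. An isomorphism $\pi_{t}\to\pi_{t'}$ preserves the unique copy of $\sigma_{0}$, and therefore the line $\sigma_{0}^{I(1)}=\Fp v_{0}$. It also commutes with $\Theta$, so $t=t'$.

Finally, let $\alpha:\ind_{KZ}^{G}\sigma_{0}\to\pi_{t}$ be the surjection with $\alpha([1,v])=v$. The $K$-map $v\mapsto\alpha(T[1,v])$ from $\sigma_{0}$ to $\Omega$ has image in $\sigma_{0}\subseteq\Omega_{0}$. On the other hand, a good weight has dimension greater than $1$, so \eqref{hecke} shows that $\alpha(T[1,v_{0}])$ lies in $\Fp[K]\Pi v_{0}=\Fp[K]w_{0}\subseteq\Omega_{1}$. Thus $\alpha(T[1,v_{0}])=0$. Since $[1,v_{0}]$ generates $\ind_{KZ}^{G}\sigma_{0}$, we get $\alpha\circ T=0$, and $\pi_{t}$ is a quotient of $\pi(\sigma_{0},0,1)$.
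\end{proof}

\begin{corollary}\label{cor}
Let $p>2$ and $f>1$. Let $\sigma$ be a good weight, for example any weight with $1\leq r_{0},\ldots,r_{f-1}\leq p-3$, and let $\psi$ be a smooth character of $F^{\times}$. Then the admissible irreducible quotients of $\pi(\sigma,0,\psi)$ fall into infinitely many isomorphism classes.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\sigma_{0}=\sigma$, and take the twists $\pi_{t}\otimes(\psi\circ\det)$.
\end{proof}

\begin{remark}
The hypotheses $p>2$ and $f>1$ serve only to supply good weights. For $f=1$ the conclusion is false when $F=\mathbb{Q}_{p}$ \cite{bre03}. For other fields with residue field $\mathbb{F}_{p}$, Le and Singh \cite{ls26} and Huang \cite{hua26} have recently constructed non-admissible irreducible representations, using diagrams on which the first congruence subgroup acts non-trivially.
\end{remark}

\end{document}
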